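# Exact velocities and unbounded diffusion control for DNA reaction-diffusion fronts

Claude

*Autonomous unpublished manuscript*

**Contents:** 1. Introduction; 2. Model; 3. Results; 4. Discussion; 5. Conclusion; 6. Methods; 7. References

**Abstract:**

A front of DNA autocatalyst can be slowed by attaching a hydrodynamic drag to its template. Its velocity has so far been described by a Fisher-KPP formula with a fitted correction. We derive the velocity directly from the mass-action equations. For templates with one binding site and any cycle of first-order steps, we prove an exact formula valid at all rate constants and drags. It has a sharp transition, beyond which the velocity is independent of the template concentration. For the six-species polymerase-nickase mechanism the same formula is exact in an explicit regime that includes the undragged template, and we give two-sided bounds elsewhere. When loaded templates remain fully active, no drag can bring the apparent diffusion coefficient below one quarter of that of the free strand. Degrading free strands with an exonuclease removes this barrier. Growth and diffusion can then be set independently, to any prescribed accuracy and for an arbitrarily large reduction of diffusion.

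**Significance Statement:**

Designing a chemical pattern requires rules that connect molecular parameters to macroscopic motion. We prove such rules for template-directed replication without reducing the mechanism to one variable. They show when the usual design formula is right, when it fails by an arbitrarily large factor, and how one additional enzyme repairs it.

## 1. Introduction

Reaction-diffusion patterns depend on how fast each species reacts and on how fast it moves (1). The PEN DNA toolbox (2) gives access to both quantities. Zadorin, Rondelez, Galas and Estevez-Torres (3) used it to build fronts of a strand A that replicates on a template T. By attaching T to micelles they lowered the apparent diffusion coefficient 2.7-fold. They described the velocity by

$$v=2\gamma\sqrt{rD_{\rm eff}},\qquad D_{\rm eff}=\frac{KD_A+2T_0D_T}{K+2T_0}.\tag{1}$$

Here $r$ is the growth rate at low concentration, $K$ the dissociation constant, $T_0$ the total template concentration, and $D_A,D_T$ the diffusion coefficients. The factor $\gamma=1.3$ was fitted. This chemistry has since produced French flag patterns (4) and long-lived patterns in gels (5).

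Three questions remain: i) what velocity does the mechanism itself predict, ii) how much can a drag slow a front, and iii) can the template control growth and diffusion at the same time? The last is an obstacle noted in (3), because control of diffusion needs tight binding while control of growth through $T_0$ needs weak binding.

A front is *pulled* if its velocity is that of the linearized equations, and *pushed* if it is faster (6). The closest exact results on pushed fronts concern an immobile resource that is used only once. Hilhorst, King and Röger (7) found an explicit pushed velocity for a monotone two-component model of tissue degradation. Jones and coworkers (8, 9) studied phage spreading on immobilized bacteria, where the linear prediction can also fail. Giletti, Izuhara and Monobe (10) recently obtained an explicit pulled-to-pushed transition by reduction to a scalar equation, and examined a mobile resource numerically.

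DNA templates diffuse, bind reversibly and are reused. The scalar reduction is then unavailable, and the equations are in general not cooperative. Here we address the three questions using exponential moments, which require no comparison principle for the nonlinear system. The work is theoretical, and all proofs are in Section 6.

## 2. Model

The template of (3) has two binding sites. We take them to be equivalent, as in Eq. 1:

$$A+T\rightleftharpoons B_1,\quad A+T\rightleftharpoons B_2,\quad A+B_1\rightleftharpoons B_{12},\quad A+B_2\rightleftharpoons B_{12},$$

$$B_1\xrightarrow{k_p}F,\qquad F\xrightarrow{k_n}B_{12},\qquad B_{12}\xrightarrow{k_d}F+A,\qquad A\xrightarrow{d}\varnothing .$$

Each hybridization has rate constants $k_+$ and $k_-$, with $K=k_-/k_+$. The last two reactions are strand displacement by the polymerase and degradation of free strands by an exonuclease. The scheme of (3) is the case $k_d=d=0$. Enzymatic steps are taken to be first order.

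More generally, let the template have an empty state $S_0$ and occupied states $S_1,\dots,S_n$. We allow captures $A+S_i\to S_j$ with $j\ge1$ and rate constants $\kappa_{ij}$, and we put $\kappa_i=\sum_j\kappa_{ij}$. We also allow any first-order steps $S_i\to S_j+mA$ with $i\ge1$ and $m\ge0$. Let $Q$ be their rate matrix on the occupied states: $Q_{ij}$ is the rate of $i\to j$, and $-Q_{ii}$ is the total rate of leaving $i$. Let $\beta_i$ be the rate at which $S_i$ releases strands. The mechanism is **single-site** if only $S_0$ captures.

Let $a$ and $b_i$ be the concentrations of A and $S_i$, with $b=\sum_{i\ge1}b_i$ and $b_0=T_0-b$. For $x\in\mathbb R$,

$$\begin{aligned}\partial_ta&=D_A\partial_x^2a-da-a\sum_{i\ge0}\kappa_ib_i+\sum_{i\ge1}\beta_ib_i,\\ \partial_tb_j&=D_T\partial_x^2b_j+a\Big(\sum_{i\ge0}\kappa_{ij}b_i-\kappa_jb_j\Big)+\sum_{i\ge1}Q_{ij}b_i .\end{aligned}\tag{2}$$

We assume $0<D_T<D_A$ and write $\Delta=D_A-D_T$. Initially all templates are empty, and $a$ is continuous, nonnegative, compactly supported and not identically zero.

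We also assume that every occupied state is reached from $S_0$ by one capture followed by first-order steps. From every occupied state, first-order steps can lead to a release of A and can lead back to $S_0$. The two-site template has these properties.

The kinetics enter through the function

$$W(\sigma)=\sum_j\frac{\kappa_{0j}}{\kappa_0}\,w_j(\sigma),\qquad w(\sigma)=(\sigma I-Q)^{-1}\beta .\tag{3}$$

It is the Laplace transform of the release rate that follows one isolated capture, so it is positive, decreasing and convex. Let $h=\kappa_0T_0$, and assume $h(W(0)-1)>d$, which is the condition for growth. Two rates $0<r<k$ are then defined by

$$r+d=h\,(W(r)-1),\qquad W(k)=1.\tag{4}$$

The first is the growth rate in a well-mixed reactor. The second is its limit at large $T_0$, and is independent of $T_0$, $d$ and the drag.

For $\lambda\ge0$ define $\sigma(\lambda)\ge r$ and $\Lambda(\lambda)$ by

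$$P(\sigma):=\sigma+d+h(1-W(\sigma))=\Delta\lambda^2,\qquad \Lambda(\lambda)=D_T\lambda^2+\sigma(\lambda).\tag{5}$$

This is the dispersion relation of the linearized equations. The ratio $\Lambda/\lambda$ has a unique minimum $v_{\rm lin}$, reached at $\lambda_0$. We shall need the *restricted* minimum

$$V=\min_{0<\lambda\le\lambda_*}\frac{\Lambda(\lambda)}{\lambda},\qquad \lambda_*=\sqrt{\frac{k+d}{\Delta}} .\tag{6}$$

The front position is $X(t)=\sup\{x:a(x,t)\ge\varepsilon\}$, for any sufficiently small fixed $\varepsilon>0$. We write $v_-$ and $v_+$ for the lower and upper limits of $X(t)/t$, and $v$ when they agree.

## 3. Results

### 3.1. One formula gives the velocity of every single-site autocatalyst

**Theorem 1.** *For every single-site mechanism the velocity exists and equals $V$. Put $D_*=D_T+\Delta/(1+h|W'(k)|)$. If*

$$2(k+d)D_*\ge kD_A+dD_T,\tag{7}$$

*the front is pulled and $v=v_{\rm lin}$. Otherwise it is pushed, with*

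$$v=\frac{kD_A+dD_T}{\sqrt{(k+d)(D_A-D_T)}}>v_{\rm lin},\qquad X(t)=vt+O(1).\tag{8}$$

In the pushed regime the whole catalytic cycle enters through the single number $k$. Changing $T_0$ there changes the growth rate but leaves the velocity exactly constant.

The reason is a conservation law. Give a free strand the weight 1 and the state $S_i$ the weight $w_i(k)$. Captures then preserve total weight. In the moment taken against $e^{\lambda_*x}$, the faster diffusion of free strands exactly balances the replication of bound ones. This moment grows as a pure exponential, however saturated the templates become.

Since $D_*>D_T$, Eq. 7 holds at every $T_0$ if

$$d\ge k\,(D_A/D_T-2).\tag{9}$$

In particular it holds whenever $D_T\ge D_A/2$.

The value of $V$ can be estimated without knowing the individual rate constants. Define

$$U(\sigma)=\min_{\lambda>0}\max\Big\{D_T\lambda+\frac\sigma\lambda,\;D_A\lambda-\frac d\lambda\Big\}.$$

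This equals $2\sqrt{\sigma D_T}$ if $d\ge\sigma(D_A/D_T-2)$. Otherwise it equals the expression in Eq. 8 with $\sigma$ in place of $k$. For every mechanism,

$$U(r)\le V\le U(k),\qquad V\le2\sqrt{rD_A},\qquad k-r\le\frac{2(r+d)\max_i\beta_i}{h}.\tag{10}$$

### 3.2. The formula extends to the two-site template and determines the corrective factor

Put $\varphi(\sigma)=k_n/(k_n+\sigma)$. Let $\sigma_p$ and $\sigma_d$ be the nonnegative roots of $\sigma=q(\varphi(\sigma)-\frac12)$ for $q=k_p$ and $q=k_d$.

**Theorem 2.** *For the two-site template, $v_-\ge v_{\rm lin}\ge2\sqrt{rD_T}$, and the following hold.*

*a) If $k_d=0$, then $v_+\le V$. Hence $v=V=v_{\rm lin}$ whenever Eq. 7 holds.*

*b) If $k_d>0$, then*
$$U(\min\{r,\sigma_d\})\le v_-\le v_+\le U(\max\{\sigma_p,\sigma_d\}).$$
*If $k_d\ge k_p$, then also $v_-\ge V$.*

*c) Let $k_d=k_p$ and $d=0$. Let polymerization become rate-limiting, that is, $k_-,k_n\to\infty$ at fixed $K,T_0,k_p$. Then $v_-$, $v_+$ and $V$ all tend to Eq. 1, with*

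$$\gamma=\begin{cases}1,&D_{\rm eff}\ge D_A/2,\\[1mm] \dfrac{D_A}{2\sqrt{D_{\rm eff}(D_A-D_{\rm eff})}},&D_{\rm eff}<D_A/2.\end{cases}\tag{11}$$

For the scheme of (3), $\max_i\beta_i=2k_-$ and $h=2k_+T_0$, so Eq. 10 gives $k\le r(1+2K/T_0)$. The reported constants give $k\le1.03\,r$. They therefore fix the velocity of the undragged front to within 1.5%, whatever the unmeasured rate constants (Table 1).

**Table 1:** Velocities in µm min⁻¹ at 38°C. The inputs are the central values in (3): $D_A=16\cdot10^3$ µm² min⁻¹, $K=3$ nM and $T_0=200$ nM. Their uncertainties are not propagated.

| Template | $D_T$ (µm² min⁻¹) | $r$ (min⁻¹) | Bounds, $k_d=0$ | Eq. 11 | Eq. 1, $\gamma=1.3$ | Measured (3) |
|---|---|---|---|---|---|---|
| No drag | $10.7\cdot10^3$ | 0.077 | 57.4–58.3 | 58 | 75 | 65 ± 5 |
| Micelle | $4.0\cdot10^3$ | 0.078 | 35.3–41.4 | 41 | 46 | 40 ± 4 |

### 3.3. A drag alone cannot slow a front indefinitely if loaded templates remain active

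For $d=0$, both branches of $U(\sigma)$ exceed $\sqrt{\sigma D_A}$. Theorems 1 and 2 and Eq. 10 thus give the following limit.

**Corollary.** *Let $d=0$. For every single-site mechanism, and for the two-site template with $k_d\ge k_p$,*

$$\frac{v_-^2}{4r}>\frac{D_A}{4}\tag{12}$$

*at every drag, template concentration and binding strength. For $0<k_d<k_p$ one still has $v_->\sqrt{D_A\min\{r,\sigma_d\}}$.*

The quantity $v^2/4r$ is the apparent diffusion coefficient extracted from fronts in (3). Eq. 1 with constant $\gamma$ predicts that it vanishes as $D_T$ and $K/T_0$ tend to zero, so its error is unbounded. Physically, saturated templates behind the front cannot retain the strands they make. These strands diffuse freely and push the front forward.

As an example, keep the constants of the second row of Table 1 and let $D_T\to0$. Eq. 1 with $\gamma=1.3$ predicts 8 µm min⁻¹, whereas Eq. 12 requires more than 35 µm min⁻¹.

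### 3.4. An exonuclease makes growth and diffusion independently programmable

The strands responsible for pushing are free, so a single-strand exonuclease acts on them selectively.

**Theorem 3.** *Consider any single-site mechanism, or the two-site template with $k_d=0$. Under Eq. 9, at every $T_0$ that supports growth,*

$$D_T\le\frac{v^2}{4r}\le D_T+\Delta\,\frac{k-r}{k+d}.\tag{13}$$

*Consequently, given targets $r\in(0,k)$ and $D\in(0,D_A)$ and a tolerance $\eta\in(0,1]$, choose*

$$D_T=D,\qquad d\ge\frac{kD_A}{\eta D},\qquad T_0=\frac{r+d}{\kappa_0\,(W(r)-1)}.\tag{14}$$

*The growth rate is then exactly $r$, and $D\le v^2/4r\le(1+\eta)D$.*

One value of $d$ serves for all targets $D$ above a chosen minimum. At that value, $T_0$ sweeps the growth rate over the whole interval $(0,k)$ while the apparent diffusion coefficient stays within the tolerance. The drag has no effect on $r$. No condition is placed on $K$, so the conflict between tight and weak binding disappears.

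The barrier also disappears when $k_d>0$. Put $\bar\sigma=\max\{\sigma_p,\sigma_d\}$ and take $d\ge\bar\sigma(D_A/D_T-2)$. Theorem 2 then gives $2\sqrt{rD_T}\le v_-\le v_+\le2\sqrt{\bar\sigma D_T}$.

## 4. Discussion

Eq. 8 has two antecedents. Setting $D_T=0$ and $D_A=d=1$ gives $k/\sqrt{1+k}$, the velocity found in (7), where its independence of the capture rate was already noted. Its algebraic form is also that of the anomalous velocity of a population with two morphs (11, 12), which arises there from the linearized equations when switching is rare. Theorem 1 establishes it as a nonlinear velocity at finite rates, for a mobile and reusable catalyst with any number of intermediates.

Exponential moments have been used to locate fronts of scalar equations (13). Our auxiliary Lemma 3 follows the usual subsolution and persistence approach (14–16).

Zadorin et al. suggested that $\gamma$ reflects the reduction of their mechanism to one variable. With equivalent sites, first-order enzyme kinetics and the reported constants, Theorem 2a excludes this for the undragged template, since it gives $\gamma\le1.015$.

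The theory does not reproduce all the measurements. At 44°C, where $r=0.056$ min⁻¹ and $D_A=18\cdot10^3$ µm² min⁻¹, the scheme with $k_d=0$ allows at most 64 µm min⁻¹, and 73 was measured. An excess beyond the uncertainty of the inputs must come from chemistry outside that scheme. The acceleration of growth observed in (3) is a candidate. In addition, $K=3$ nM was only a proxy for the true dissociation constant, so Table 1 is a consistency check.

Our results have limits. All template states share one diffusion coefficient, and enzyme saturation and fuel depletion are neglected. For the two-site template at finite rates we obtain only bounds, unless $k_d=0$ and Eq. 7 holds. We determine the position of the front, not the convergence of its shape. Finally, Eq. 14 demands more exonuclease and template as $D$ or $\eta$ decreases, which will limit the range accessible in practice.

## 5. Conclusion

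For single-site templates, and for the polymerase-nickase scheme in an explicit regime, the front velocity is the minimum of $\Lambda(\lambda)/\lambda$ over $\lambda\le\lambda_*$. This law contains no fitted factor. When loaded templates remain fully active, a drag alone cannot lower the apparent diffusion coefficient to $D_A/4$. Degrading free strands removes this limit and gives explicit rules for setting growth and diffusion separately.

## 6. Methods

Below, $C$ denotes positive constants independent of $x$ and $t$. The heat kernels with coefficients $D_A$ and $D_T$ are $G_A$ and $G_T$.

Mass-action kinetics preserves nonnegativity, and the total template concentration solves the heat equation. Hence $0\le b_i\le T_0$ and

$$-Ca\le\partial_ta-D_A\partial_x^2a\le C.\tag{15}$$

The solution is therefore global, with $a\le C(1+t)$. All reaction terms in Eq. 2 are bounded in absolute value by $C(a+b)$. Comparison with a linear system shows that all exponential moments are finite, and Duhamel's formula allows them to be differentiated.

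### 6.1. Dispersion relation and moment identity

The function $P$ is increasing and concave, with $P(r)=0$ and $P(k)=k+d$. So $\sigma$ is a convex increasing function of $\lambda^2$, and $\sigma(\lambda_*)=k$. In particular $W(\sigma(\lambda))\ge1$ exactly when $\lambda\le\lambda_*$. Since $\sigma\ge r$, we have $v_{\rm lin}\ge2\sqrt{rD_T}$.

As $\Lambda''\ge2D_T$, the function $\lambda\Lambda'-\Lambda$ increases strictly from $-r$ to $\infty$. Thus $\Lambda/\lambda$ decreases strictly up to $\lambda_0$ and increases afterwards. Moreover,

$$\Lambda'(\lambda_*)=2\lambda_*D_*,\qquad \Lambda(\lambda_*)=D_A\lambda_*^2-d=(kD_A+dD_T)/\Delta .$$

Therefore Eq. 7 is equivalent to $\lambda_0\le\lambda_*$. When it fails, $V=\Lambda(\lambda_*)/\lambda_*$ is the expression in Eq. 8.

We next prove Eq. 10. For $\lambda\le\lambda_*$, Eq. 5 gives

$$\max\{D_T\lambda^2+r,\;D_A\lambda^2-d\}\le\Lambda\le D_T\lambda^2+k .$$

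The minimum defining $U(k)$ is reached in this range, so $U(r)\le V\le U(k)$. Since $P'\ge1$, we have $\Lambda\le r+D_A\lambda^2$. Taking $\lambda^2=r/D_A\le\lambda_*^2$ gives $V\le2\sqrt{rD_A}$.

Finally, write $W(\sigma)=\int_0^\infty e^{-\sigma t}f(t)\,dt$ with $0\le f\le\max\beta_i$. The probability density $e^{-kt}f(t)$ is bounded by $\max\beta_i$, so its mean $|W'(k)|$ is at least $1/(2\max\beta_i)$. Convexity gives $r+d=h(W(r)-1)\ge h|W'(k)|(k-r)$, which completes Eq. 10.

For $\lambda>0$ and weights $y_1,\dots,y_n>0$, with $y_0=0$, put

$$M(t)=\int e^{\lambda x}\Big(a+\sum_{i\ge1} y_ib_i\Big)dx,\qquad g_i=\sum_j\kappa_{ij}(y_j-y_i-1).$$

Eq. 2 gives

$$M'=\int e^{\lambda x}\Big[(D_A\lambda^2-d)a+\sum_{i\ge1}(D_T\lambda^2y+Qy+\beta)_i\,b_i+a\sum_{i\ge0}g_ib_i\Big]dx.\tag{16}$$

For $y=w(\sigma(\lambda))$ we have $Qy+\beta=\sigma y$ and $g_0=\kappa_0(W-1)$. Substituting $b_0=T_0-b$ and using Eq. 5,

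$$M'=\Lambda(\lambda)M+\int e^{\lambda x}\,a\sum_{i\ge1}(g_i-g_0)b_i\,dx.\tag{17}$$

Let $J$ be the Jacobian of the reaction terms at $u=(a,b_1,\dots,b_n)=0$, and let $\mathbf D$ be the diagonal diffusion matrix. By our assumptions, $J$ is irreducible with nonnegative off-diagonal entries. The same calculation shows that $(1,w)$ is a positive left eigenvector of $\lambda^2\mathbf D+J$. Its Perron eigenvalue is thus $\Lambda(\lambda)$.

### 6.2. From moments to front positions

The four lemmas below apply to every mechanism of Section 2.

**Lemma 1.** *If $M'\le\lambda cM$, then $a+b\le Ce^{-\lambda(x-ct)}$ for $t\ge1$. Hence $v_+\le c$.*

*Proof.* Both heat kernels satisfy $\sup_xe^{\lambda x}G(x,\tau)\le C\tau^{-1/2}$ for $0<\tau\le1$. Duhamel's formula on $[t-1,t]$ gives

$$e^{\lambda x}(a+b)(x,t)\le CM(t-1)+C\int_0^1\tau^{-1/2}M(t-\tau)\,d\tau\le Ce^{\lambda ct}.\qquad\blacksquare$$

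**Lemma 2.** *i) For each $\eta>0$ there is $\delta>0$ such that $a(x,t)\le\delta$ implies $b(x,t)\le\eta$.*

*ii) For each $\delta,R,L>0$ there is $\delta'>0$ with the following property. If $a(x,t)\ge\delta$ and $t\ge1$, then $a(x',t')\ge\delta'$ whenever $|x'-x|\le R$ and $1\le t'-t\le L$.*

*Proof.* i) Eq. 15 and the inequality $G_T\le\sqrt{D_A/D_T}\,G_A$ give, pointwise,

$$G_T(\tau)*a(t-\tau)\le Ce^{C\tau}a(t).$$

Let $p=-Q^{-1}(1,\dots,1)^\top$, which is positive, and let $Y=\sum p_ib_i$. Then $\partial_tY\le D_T\partial_x^2Y+Ca-\mu Y$ with $\mu=1/\max p_i$. Apply Duhamel's formula over the last $\min\{L,t\}$ time units, recalling that $Y$ is bounded and initially zero. This yields

$$b(x,t)\le Ce^{-\mu L}+Ce^{CL}a(x,t).$$

Choose $L$ large and then $\delta$ small.

ii) By the upper bound in Eq. 15, there is $\tau\in(0,1]$, depending only on $\delta$, such that $[G_A(\tau)*a(t-\tau)](x)\ge\delta/2$. We have $t'-t+\tau\ge2\tau$ and $(x'-\xi)^2\le2(x-\xi)^2+2R^2$. Hence

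$$G_A(x'-\xi,\,t'-t+\tau)\ge c_1G_A(x-\xi,\tau)\quad\text{for all }\xi,$$

where $c_1>0$ depends only on $\tau,R,L$. The lower bound in Eq. 15 gives $a(x',t')\ge c_1e^{-C(L+1)}\delta/2$. ∎

**Lemma 3.** *There is $\varepsilon_0>0$ with the following property. For each $\delta>0$ and $0<c<v_{\rm lin}$ there is $L$ such that, if $a(x_0,t_0)\ge\delta$ and $t_0\ge1$, then*

$$a(x,t)\ge\varepsilon_0\quad\text{whenever}\quad t\ge t_0+L+|x-x_0|/c.$$

We take the threshold defining $X$ to satisfy $\varepsilon\le\varepsilon_0$. Since $a(\cdot,1)>0$, the lemma gives $v_-\ge v_{\rm lin}$.

*Proof.* We first construct a subsolution for any fixed $c$ with $|c|<v_{\rm lin}$. Form $J_\eta$ from $J$ by multiplying its off-diagonal entries by $1-\eta$ and subtracting $\eta$ from its diagonal. Let $\Gamma(\lambda)$ be the Perron eigenvalue of $\lambda^2\mathbf D-c\lambda I+J_\eta$, for real $\lambda$.

At $\eta=0$ it equals $\Lambda(|\lambda|)-c\lambda>0$. It tends to infinity with $|\lambda|$, uniformly in small $\eta$. Fix $\eta>0$ so small that $\min\Gamma>0$. By Lemma 2i there is $\varepsilon_1>0$ such that

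$$\partial_tu\ge\mathbf D\partial_x^2u+J_\eta u\quad\text{wherever }a\le\varepsilon_1.\tag{18}$$

The simple eigenvalue $\Gamma$ and its positive eigenvector extend analytically near a minimizer. Take $\mu>0$ slightly below $\min\Gamma$. By the open mapping theorem, $\Gamma=\mu$ has a nearby root $\lambda_1+i\omega$. This root is not real, and by conjugation we may take $\omega>0$. The components of its eigenvector are $\rho_je^{i\vartheta_j}$, with $\rho_j>0$ and $|\vartheta_j|<\pi/4$. The functions

$$\chi_j(z)=\rho_je^{-\lambda_1z}\cos(\omega z-\vartheta_j)$$

solve $\mathbf D\chi''+c\chi'+J_\eta\chi=\mu\chi$.

Replace $\chi_j$ by zero outside $I_j=\{|\omega z-\vartheta_j|<\pi/2\}$. On $I_i$ every phase satisfies $|\omega z-\vartheta_j|<\pi$, so the replacement can only increase the other components there. Thus $e^{\mu t}\chi(x-ct)$ is a subsolution of the linear system in Eq. 18. Its support lies strictly inside $|x-ct|<R$, where $R=\pi/\omega$.

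Now consider the strip $|x-x_0-c(t-t_0)|\le R$. Suppose that $a\ge\delta$ at one of its points, at a time $t_1\ge1$. Suppose also that $a\le\varepsilon_1$ in the strip during $[t_1+1,t_1+L]$.

By Lemma 2ii, $a\ge\delta'$ across the strip at time $t_1+1$. Compare $u$ with the Dirichlet problem in the strip for the irreducible cooperative system in Eq. 18. The strong maximum principle gives $u\ge\delta''\chi$ at time $t_1+2$, with $\chi$ centered in the strip and $\delta''>0$ depending only on $\delta$ and $c$. Afterwards $u\ge\delta''e^{\mu(t-t_1-2)}\chi$. This contradicts $a\le\varepsilon_1$ for some $L=L(\delta,c)$.

So $a>\varepsilon_1$ somewhere in the strip during $[t_1+1,t_1+L]$. Repeating the argument with $\delta=\varepsilon_1$ gives such points at time intervals between 1 and $L(\varepsilon_1,c)$. By Lemma 2ii, $a\ge m_c>0$ throughout the strip after a delay depending only on $\delta$ and $c$. The constant $m_c$ is independent of $\delta$.

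Set $\varepsilon_0=m_0$. A distant point $x$ is reached by the strip of velocity $\pm c$ at time $t_0+|x-x_0|/c$, and then $a\ge m_{\pm c}$ there. For the remaining bounded range of $x-x_0$, Lemma 2ii bounds $a(x,t_0+1)$ from below. In both cases, the result for the strip of velocity zero starting at $x$ finishes the proof. ∎

**Lemma 4.** *If $\lambda\le\lambda_0$ and $M'\ge\lambda cM$, then $v_-\ge c$.*

*Proof.* We may assume $c>v_{\rm lin}$. Let $N$ be the moment in Eq. 17 with exponent $\lambda_0$. Splitting the integral $M$ at $x=\lambda_0^{-1}\ln N$ gives $M\le C(1+t)N^{\lambda/\lambda_0}$. Hence $\liminf t^{-1}\ln N\ge\lambda_0c$.

Take $\eta>0$, the corresponding $\delta$ of Lemma 2i, and $0<c'<v_{\rm lin}$. By Lemma 3, if $a(x,s)\ge\delta$ with $1\le s\le t$, then $x\le X(t+L)-c'(t-s)$. At all other points $b\le\eta$. Eq. 17 therefore gives

$$N'(s)\le(\lambda_0v_{\rm lin}+C\eta)N(s)+C(1+s)\,e^{\lambda_0[X(t+L)-c'(t-s)]},$$

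with $C$ independent of $\eta$. Integrating,

$$N(t)\le Ce^{(\lambda_0v_{\rm lin}+C\eta)t}+C(1+t)^2e^{\lambda_0X(t+L)+[\lambda_0(v_{\rm lin}-c')+C\eta]t}.$$

For small $\eta$ the first term is $o(N)$. Thus $v_-\ge c-(v_{\rm lin}-c')-C\eta/\lambda_0$. Let $\eta\to0$ and $c'\to v_{\rm lin}$. ∎

### 6.3. Proof of Theorem 1

For a single-site mechanism $g_i=0$ when $i\ge1$, and Eq. 17 becomes

$$M'=\Lambda(\lambda)M+\kappa_0\,(1-W(\sigma))\int e^{\lambda x}ab\,dx.\tag{19}$$

The last term is nonpositive for $\lambda\le\lambda_*$, so Lemma 1 gives $v_+\le V$. If $\lambda_0\le\lambda_*$, then $V=v_{\rm lin}$ and Lemma 3 completes the proof.

Suppose now that $\lambda_*<\lambda_0$, and put $z=x-Vt$. At $\lambda_*$ the last term of Eq. 19 vanishes, so

$$\int e^{\lambda_*z}\Big(a+\sum_{i\ge1} w_i(k)b_i\Big)dz=m>0\quad\text{for all }t.\tag{20}$$

For $t\ge1$, Lemma 1 gives $a+b\le Ce^{-\lambda_*z}$, and hence $X(t)\le Vt+C$. Since $b\le T_0$, we also have $b\le Ce^{-\nu z}$ for each $\nu\in[0,\lambda_*]$. We show that the mass in Eq. 20 stays near $z=0$.

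*Behind the front.* Take $\nu=\lambda_*/2$. Then $\partial_ta\le D_A\partial_x^2a-da+Ce^{-\nu z}$, and

$$V=D_A\lambda_*-d/\lambda_*>D_A\nu-d/\nu .$$

A large multiple of $e^{-\nu z}$ is therefore a supersolution, and it dominates $a$ at $t=1$. So the region $z<-Z$ contributes at most $Ce^{-\lambda_*Z/2}$ to Eq. 20.

*Ahead of the front.* Take $\lambda=\lambda_*+\nu$ with $0<\nu\le\min\{\lambda_*,\lambda_0-\lambda_*\}$. Then $\mu:=\lambda V-\Lambda(\lambda)>0$. By Eq. 19, the function $\widehat M=e^{-\lambda Vt}M$ satisfies

$$\widehat M'\le-\mu\widehat M+C\int(e^{\lambda_*z}a)(e^{\nu z}b)\,dz\le-\mu\widehat M+Cm .$$

It is thus bounded, and the region $z>Z$ contributes at most $Ce^{-\nu Z}$ to Eq. 20.

For a large fixed $Z$, at least half of the mass lies in $|z|\le Z$ at every time $t\ge1$. Somewhere in this interval $a+b$ exceeds a fixed positive constant. By Lemma 2i, $a$ exceeds a fixed $\delta>0$ at that point. Lemma 3 gives $X(t+L)\ge Vt-Z$, which proves Eq. 8. ∎

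### 6.4. Proof of Theorem 2

The general lower bounds follow from Lemma 3 and Section 6.1. For the two-site template $W=(w_1+w_2)/2$, and Eq. 3 reads

$$\begin{aligned}\sigma w_1&=k_-(1-w_1)+k_p(w_F-w_1),\\ \sigma w_2&=k_-(1-w_2),\\ \sigma w_{12}&=k_-(w_1+w_2+2-2w_{12})+k_d(w_F+1-w_{12}),\\ \sigma w_F&=k_n(w_{12}-w_F).\end{aligned}\tag{21}$$

For any weights, $g_0=k_+(y_1+y_2-2)$, $g_i=k_+(y_{12}-y_i-1)$ for $i=1,2$, and $g_{12}=g_F=0$. Moreover $B_1\le B_2$ everywhere, because their difference is initially zero and

$$(\partial_t-D_T\partial_x^2+k_+a+k_-)(B_2-B_1)=k_pB_1\ge0 .$$

**Part a.** Let $\lambda\le\lambda_*$ and $y=w(\sigma(\lambda))$, so that $W\ge1$ and $g_0\ge0$. With $\zeta=\sigma/k_-$,

$$w_2=\frac1{1+\zeta}<1<w_1,\qquad w_{12}=\frac{2W+2}{2+\zeta}.$$

It follows that

$$g_1<g_2=\frac{g_0}{2+\zeta}-\frac{k_+\zeta^2}{(1+\zeta)(2+\zeta)}\le g_0 .$$

Eq. 17 gives $M'\le\Lambda M$, and Lemma 1 gives $v_+\le V$.

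**Part b, lower bounds.** For $0<\sigma\le k$ take

$$y_2=w_2(\sigma),\quad y_1=2-y_2,\quad y_{12}=\frac{4k_-+k_d}{\sigma+2k_-+k_d(1-\varphi)},\quad y_F=\varphi y_{12}.$$

These weights satisfy the last three lines of Eq. 21. Hence $Qy+\beta-\sigma y=\rho e_1$ for some number $\rho$, where $e_1$ is the first coordinate vector. Equivalently, $w-y=\rho(\sigma I-Q)^{-1}e_1$. The diagonal of this inverse is positive and $w_1-y_1=2(W-1)\ge0$, so $\rho\ge0$.

Direct substitution shows that $y_{12}\ge2$ if and only if $\sigma\le\sigma_d$. We have $g_0=0$ and, in that case,

$$g_1B_1+g_2B_2=k_+\big[(y_{12}-2)(B_1+B_2)+(1-y_2)(B_2-B_1)\big]\ge0 .$$

For $\lambda^2=(\sigma+d)/\Delta$, Eq. 16 then yields

$$M'\ge(D_T\lambda^2+\sigma)M\qquad\text{if }\sigma\le\min\{k,\sigma_d\}.\tag{22}$$

Take $\sigma=\min\{r,\sigma_d\}$. If $\lambda\le\lambda_0$, Lemma 4 gives $v_-\ge D_T\lambda+\sigma/\lambda\ge U(\sigma)$. If $\lambda>\lambda_0$, then $v_-\ge v_{\rm lin}\ge D_T\lambda_0+\sigma/\lambda_0\ge U(\sigma)$.

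Now let $k_d\ge k_p$. At $\sigma=k$ we have $y=w$, and the sum of the first two lines of Eq. 21 gives $2k=k_p(w_F-w_1)$. Suppose that $k>\sigma_d$. Then $w_F<2\varphi(k)$ and $w_1>1$, so

$$0<k<k_p\big(\varphi(k)-\tfrac12\big)\le k_d\big(\varphi(k)-\tfrac12\big).$$

This implies $k<\sigma_d$, a contradiction. Eq. 22 therefore holds at $\sigma=k$ and $\lambda=\lambda_*$. If $\lambda_*\le\lambda_0$, Lemma 4 gives $v_-\ge V$. Otherwise $V=v_{\rm lin}\le v_-$.

**Part b, upper bound.** Put $q=\max\{k_p,k_d\}$ and $\psi=\varphi(\sigma)-\frac12$. Let $0<\sigma\le\bar\sigma=\max\{\sigma_p,\sigma_d\}$ satisfy $k_-+\sigma>q\psi$, and set

$$\alpha=\frac{k_-}{k_-+\sigma-q\psi}\ge1,\qquad (y_1,y_2,y_{12},y_F)=\alpha\,(1,1,2,2\varphi).$$

Write $H=B_1+B_2+2B_{12}$. The template reactions contribute as follows to the rate of change of $a+\sum y_ib_i$.

- Captures give $k_+(\alpha-1)a(2T+B_1+B_2)\le h(\alpha-1)a$.
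- Dissociations give $-k_-(\alpha-1)H$.
- Polymerization gives $2k_p\alpha\psi B_1+k_d(2\alpha\psi+1-\alpha)B_{12}\le q\alpha\psi H$, since $\psi>0$ and $B_1\le B_2$.
- Nicking gives $\sigma y_FF$.

Since $q\alpha\psi-k_-(\alpha-1)=\sigma\alpha$, we obtain

$$M'\le\max\{D_A\lambda^2-d+h(\alpha-1),\;D_T\lambda^2+\sigma\}\,M.\tag{23}$$

At $\sigma=\bar\sigma$ we have $\alpha=1$, and Lemma 1 gives $v_+\le U(\bar\sigma)$.

**Part c.** Put $\theta=2T_0/(K+2T_0)$. In the stated limit Eq. 21 gives $w\to(1,1,2,2)$, locally uniformly in $\sigma$. The sum of its first two lines then gives $k_-(1-W)\to\sigma-k_p/2$. Therefore

$$P(\sigma)\to\frac{\sigma-\theta k_p/2}{1-\theta},\qquad k\to\frac{k_p}2,\qquad r\to\frac{\theta k_p}2 .$$

From now on $r$ denotes its limit. Since $D_{\rm eff}=D_A-\theta\Delta$, we obtain $\Lambda\to r+D_{\rm eff}\lambda^2$ locally uniformly, and $\lambda_*^2\to r/(D_A-D_{\rm eff})$. So $V$ tends to the minimum of $r/\lambda+D_{\rm eff}\lambda$ over $\lambda^2\le r/(D_A-D_{\rm eff})$. This minimum is Eq. 1 with $\gamma$ from Eq. 11. By part b, $v_-\ge V$.

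For the opposite bound, fix $\lambda^2<r/(D_A-D_{\rm eff})$ and put $\sigma=r+(1-\theta)\Delta\lambda^2<k_p/2$. Eq. 23 applies for large $k_-$ and $k_n$, and

$$h(\alpha-1)\to\frac{2T_0}{K}\Big(\frac{k_p}2-\sigma\Big)=\sigma-\Delta\lambda^2 .$$

Both entries of the maximum in Eq. 23 tend to $r+D_{\rm eff}\lambda^2$. Apply Lemma 1 and take the infimum over $\lambda$. ∎

### 6.5. Proof of Theorem 3

Under Eq. 9, Theorems 1 and 2a give $v=V=v_{\rm lin}\ge2\sqrt{rD_T}$. The function $\sigma$ is convex in $\lambda^2$, with value $r$ at $0$ and value $k$ at $\lambda_*^2$. It lies below its chord, so for $\lambda\le\lambda_*$,

$$\Lambda(\lambda)\le r+\widetilde D\lambda^2,\qquad \widetilde D=D_T+\Delta\,\frac{k-r}{k+d}.$$

Eq. 9 is equivalent to $k/D_T\le\lambda_*^2$. The value $\lambda^2=r/\widetilde D$ is therefore admissible in Eq. 6, and it gives $v\le2\sqrt{r\widetilde D}$. This proves Eq. 13.

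The choice of $d$ in Eq. 14 implies both Eq. 9 and $\widetilde D\le(1+\eta)D$. The choice of $T_0$ is Eq. 4 solved for $T_0$. ∎
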